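# The 3-Orthogonal Gauges of ADM Tetrad Gravity in the York Canonical Basis: Global Existence and the Sharp Fall-Off of the York Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alba and Lusanna wrote the Hamilton equations of ADM tetrad gravity in the *3-orthogonal* gauges, where the 3-metric is diagonal and the York time ${}^3K$ is a given function. They assumed that these gauges exist globally and that the eigenvalues of the 3-metric never coincide.

We prove that both properties can be achieved, with a suitable York time, in every smooth globally hyperbolic space-time with Cauchy surface $\mathbb R^3$. No smallness, symmetry, analyticity or field equation is needed. If the 3-metric is conformally flat up to $O(r^{-q})$ at spatial infinity, with the corresponding fall-off of the extrinsic curvature, one can have ${}^3K=O(r^{-1-p})$ for any $p<q/2$.

Then we show that the exponent $q/2$ is sharp for $1<q<2$. For an open and dense set of $r^{-q}$ terms, realized by vacuum space-times arbitrarily close to Minkowski space-time, no asymptotically Cartesian 3-orthogonal gauge has ${}^3K=o(r^{-1-q/2})$. Hence the York time cannot be assigned freely, and the fall-off ${}^3K=O(r^{-5/2})$ used so far excludes such space-times.

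## I. Introduction

In the York canonical basis of ADM tetrad gravity the 3-metric is described by its eigenvalues and by three angles $\theta^i$. The angles and the York time ${}^3K$ are gauge variables. In Ref. [1] Alba and Lusanna derived the Hamilton equations of the Einstein-Maxwell-particle system in this basis and restricted them to the *3-orthogonal gauges*
$$\theta^i=0,\qquad {}^3K=F(\tau,\vec\sigma),$$
with $F$ arbitrary. These equations are the basis of the Post-Minkowskian theory of Refs. [2]. Earlier versions of the gauge appear in Refs. [3], and a diagonal 3-metric is also used in reductions of loop quantum gravity [4].

The restricted equations describe a given space-time only if two conditions hold:

i) the 3-metric can be made diagonal on the whole of each 3-space;

ii) its three eigenvalues are everywhere different, since their differences appear in denominators.

Both are assumptions in Ref. [1], where a footnote to Section VI records that the authors know of no global obstruction.

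The known existence theorem is local. DeTurck and Yang [5] found orthogonal coordinates near each point of a smooth Riemannian 3-manifold by solving a nonlinear hyperbolic system (see also Ref. [6]). For the Kerr space-time, Ref. [7] shows that a diagonal 3-metric is incompatible with unit lapse and manifest axial symmetry taken together. We know of no previous global existence theorem for general space-times.

In this paper we obtain i) and ii) globally, for gravitational fields of any strength, and we find how fast the York time can decay. The idea is to leave the clock synchronization free. There are then three equations for four coordinate functions, and they can be solved by corrugating the 3-spaces. Deformations tangent to the 3-space cancel the oscillating errors, while the squares of the normal deformations cancel the average ones.

The tools come from the theory of isometric embeddings. Corrugations are due to Nash and Kuiper [8], and we use the Lorentzian form given by Boukholkhal [9], who obtained $C^1$ isometric space-like embeddings and also studied conformal embeddings of surfaces. The absorption of errors into the amplitudes is due to Källén [10]. The repeated removal of oscillating errors by tangential terms follows an idea of Cao, Hirsch and Inauen [11], and smoothing inside an iteration goes back to Nash [12]. The isometric maps produced by corrugations have low regularity. Here every error can be removed to every order, and the limit is $C^\infty$, as the Hamilton equations require.

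In Section II we review the gauges and state the results. In Section III we remove a small off-diagonal term with compact support. In Section IV we build the global gauges, and in Section V we find the obstruction at spatial infinity. The consequences for the Hamilton equations are in the Conclusions. Appendix A contains the vacuum examples and Appendix B a calculation needed in Section V.

## II. Review of the 3-Orthogonal Gauges and Statement of the Results

### A. The 3+1 Splittings and their Variations

Let $M^4\subset\mathbb R^4$ be open and connected, with coordinates $x=(t,x^a)$, $a=1,2,3$. It carries a smooth 4-metric $G$ of signature $(-+++)$, with Christoffel symbols $\Gamma$. Smooth always means $C^\infty$.

A 3+1 splitting is described by an embedding $x=\Phi(z)$, $z=(\tau,\sigma^a)$. If $\nu$ is the future unit normal to the 3-spaces $\tau=const.$, their 3-metric and extrinsic curvature are
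$$g[\Phi]_{ab}=G(\partial_a\Phi,\partial_b\Phi),\qquad K[\Phi]_{ab}=G\big(\nu,\ \partial_a\partial_b\Phi+\Gamma(\partial_a\Phi,\partial_b\Phi)\big).\tag{2.1}$$
The York time is ${}^3K=g^{ab}K_{ab}$.

We call a smooth map $\Phi$ *admissible* if $g[\Phi]>0$ and $\partial_\tau\Phi$ is time-like. These are the Møller conditions of Ref. [1], and they make $\Phi$ a local diffeomorphism. We assume that the identity is admissible. By the splitting theorem of Bernal and Sánchez [13], every globally hyperbolic space-time with Cauchy surface $\mathbb R^3$ has this form, with $M^4=\mathbb R^4$.

Write an $\mathbb R^4$-valued variation as $u=f\nu+g^{ab}\xi_a\partial_b\Phi$. The first variation formula and Taylor's theorem give
$$g[\Phi+u]-g[\Phi]=Lu+Q(u),\qquad (Lu)_{ab}=\nabla_a\xi_b+\nabla_b\xi_a-2fK_{ab}.\tag{2.2}$$
Here $Q$ is a quadratic form in $(u,\partial_au)$ with coefficients smooth in $(z,u,\partial_au)$. For bounded $\partial u$,
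$$Q(u)_{ab}=G(\partial_au,\partial_bu)+O\big(|u|^2+|u|\,|\partial u|\big).\tag{2.3}$$

For a symmetric matrix put $\mathrm{off}\,S=(S_{23},S_{31},S_{12})$. The symbol of the tangential part of $\mathrm{off}\,L$ at a covector $\ell$ is
$$\xi\mapsto \mathrm{off}(\ell_a\xi_b+\ell_b\xi_a),\qquad\text{with determinant }\ 2\ell_1\ell_2\ell_3 .\tag{2.4}$$
It is invertible off three planes. In particular, the equations for the shift functions in these gauges are not elliptic.

### B. The York Canonical Basis

In the York basis $g=V\,\mathrm{diag}(\Lambda_a^2)\,V^T$, where $V(\theta^i)$ is a rotation matrix and $\Lambda_a=\tilde\phi^{1/3}Q_a$. The Hamilton equations of Ref. [1] contain the denominators $Q_aQ_b^{-1}-Q_bQ_a^{-1}$. We therefore call *regular 3-orthogonal gauge* an admissible diffeomorphism $\Phi:M^4\to M^4$ such that
$$\mathrm{off}\,g[\Phi]=0,\qquad 0<g[\Phi]_{11}<g[\Phi]_{22}<g[\Phi]_{33}\quad\text{everywhere}.\tag{2.5}$$

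### C. The Boundary Conditions and the Two Theorems

Let $r$ be the spatial radius and $\Omega(R,c)=\{r>R,\ |t|<cr\}$. We write $f=O_k(r^{-s})$ if $|\partial^jf|\le C_jr^{-s-j}$ for $j\le k$, time derivatives included. For $q>0$ we consider the conditions
$$G=\eta+O_\infty(r^{-1}),\qquad g[\mathrm{id}]=\psi\,\delta+O_\infty(r^{-q}),\qquad K[\mathrm{id}]=O_\infty(r^{-1-q})\tag{2.6}$$
in some cone $\Omega(R,c)\subset M^4$. Here $\eta$ is the Minkowski metric and $\psi$ is a smooth function. The rates assumed in Ref. [1] for the 3-metric and its momenta correspond to $\psi=1+M/r$ and $q=3/2$.

**Theorem 1.**

a) *For every positive continuous function $\epsilon$ on $M^4$ there is a regular 3-orthogonal gauge with $|\Phi(z)-z|\le\epsilon(z)$.*

b) *If (2.6) holds, then for every $0<p<q/2$ and every $k$ there is a regular 3-orthogonal gauge such that, in a smaller cone,*
$$\Phi-\mathrm{id}=O_{k+2}(r^{1-p}),\qquad g[\Phi]=\psi\,\delta+O_k(r^{-2p}),\qquad K[\Phi]=O_k(r^{-1-p}).\tag{2.7}$$

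*In both cases, if $M^4=\mathbb R^4$ and the surfaces $t=const.$ are Cauchy surfaces, the new 3-spaces can be taken to be Cauchy surfaces.*

Now let $1<q<2$. A *tail* is a smooth symmetric tensor $h$ on $\mathbb R^3\setminus\{0\}$, homogeneous of degree $-q$. We say that $G$ has tail $h$ if the trace-free part of $g[\mathrm{id}](0,\vec x)-h(\vec x)$ is $o(r^{-q})$. For a unit vector $e$ and $0\ne y\perp e$ define the *twist*
$$T_h(e,y)=\int_{-\infty}^{\infty} e\cdot\mathrm{curl}(he)\,(y+se)\,ds.\tag{2.8}$$
We call $h$ *twisted* if there is no $e$ for which $T_h(e,\cdot)$ vanishes identically.

**Theorem 2.** *Let $1<q<2$.*

a) *Let $G$ satisfy (2.6) and have a twisted tail. Let $\Psi$ be a smooth space-like embedding of $\{|\vec\sigma|>R\}$ such that $\partial_a\Psi\to(0,e_a)$ at infinity, for some orthonormal frame $e_a$. If its 3-metric $g'$ and its York time $F$ satisfy*
$$\partial g'=o(r^{-1-q/2}),\qquad F=o(r^{-1-q/2}),\tag{2.9}$$
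*then $g'$ is not diagonal.*

b) *The twisted tails are open and dense in the $C^1$ topology on the unit sphere.*

c) *For every tail $h$ and every small $\varepsilon>0$ there is a causally geodesically complete vacuum metric on $\mathbb R^4$ for which the identity is admissible, (2.6) holds with $\psi=1+M/r$, and the tail is $\varepsilon h$.*

The condition on $\partial_a\Psi$ says that the 3-space is asymptotically a rest frame, as required in Ref. [1]. For $q/4<p<q/2$ and $k\ge1$, the 3-spaces of Theorem 1b satisfy every hypothesis on $\Psi$ except possibly the one on $F$. So the two theorems identify the critical decay rate of the York time.

## III. The Local Elimination of the Off-Diagonal Terms

### A. Bounded Data and Rescalings

Let $\|\cdot\|_j$ be the $C^j$ norm. Fix a sequence $A=(A_0,A_1,\dots)$ and a number $0<\beta\le1$.

A triple $(G,\Phi,Z)$, with $Z\subset\mathbb R^4$ compact, is *$(A,\beta)$-bounded* if $\Phi$ is defined on the 2-neighbourhood of $Z$, $G$ is defined on the 1-neighbourhood of the image of this set, $g[\Phi]>0$, and for all $j$
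$$\|G\|_j,\ \|\partial\Phi\|_j\le A_j,\qquad \|G^{-1}\|_0,\ \|g[\Phi]^{-1}\|_0\le A_0,\qquad \|K[\Phi]\|_j\le A_j\beta .\tag{3.1}$$
Then $\nu$ is bounded with all its derivatives. For $\beta=1$ the last condition follows from the others after enlarging $A$.

An *error* is a smooth $\mathbb R^3$-valued function $E$ supported in $Z$, with $\|E\|_j\le A_j$. No constant below depends on $Z$ or on $\beta$.

To *rescale by $\mu$* means to pass to $G(x/\mu)$, $\mu\Phi(z/\mu)$, $\mu Z$ and $E(z/\mu)$. The 3-metric becomes $g(z/\mu)$ and the extrinsic curvature becomes $\mu^{-1}K(z/\mu)$. For $\mu\ge1$ the bounds are preserved.

We want to solve
$$P(w):=\mathrm{off}\big(g[\Phi+w]-g[\Phi]\big)+E=0.\tag{3.2}$$

### B. The Oscillating Correction

We fix four covectors $\ell^1,\dots,\ell^4$ and four numbers $b_i>0$ such that:

i) the vectors $\mathrm{off}(\ell^i\otimes\ell^i)$ span $\mathbb R^3$, and $\sum_ib_i^2\,\mathrm{off}(\ell^i\otimes\ell^i)=0$;

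ii) for $n\in\mathbb Z^4\setminus\{0\}$, no component of $\sum_in_i\ell^i$ vanishes.

Such a choice exists. For the covectors $(1,\pm1,\pm1)$ the four vectors in i) form a tetrahedron with the origin in its interior. This persists under small perturbations, and ii) excludes only countably many hyperplanes.

**Lemma 1.** *Fix $A$ and integers $m\ge2$, $N\ge1$. Let $\lambda$ be large enough, depending on $A,m,N$. For every $(A,\beta)$-bounded triple and every error with $\|E\|_0\le2\lambda^{-2m-2}$ there is a smooth $u$, supported in the 1-neighbourhood of $Z$, such that*
$$\|P(u)\|_0\le C\lambda^{-N},\qquad \|u\|_j\le C_j\lambda^{2j-m-2},\tag{3.3}$$
$$\|g[\Phi+u]-g[\Phi]\|_0\le C\lambda^{-m}(\lambda^{-m}+\beta).\tag{3.4}$$
*The constants depend only on $A,m,N,j$.*

*Proof.* Rescale by $\lambda$, keep the same names, and put $s=1/\lambda$. Now $\Phi$ is defined within distance $2\lambda$ of $Z$.

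Let $\rho$ be the convolution of $e^{-\mathrm{dist}(z,Z)}$ with a fixed non-negative mollifier. It is comparable to $e^{-\mathrm{dist}(z,Z)}$, and $|\partial^j\rho|\le C_j\rho$. The interpolation inequality $\|E\|_j\le C\|E\|_0^{1-j/J}\|E\|_J^{j/J}$, with $J$ large, gives
$$E=s^{2m+1}\rho^2\tilde E,\qquad \|\tilde E\|_j\le C_j .$$
In the expansions in $s$ below, $\tilde E$, $\rho$, $G$ and $\Phi$ are treated as given coefficients.

We look for
$$u=s^{m+1}\rho\,U(z,\vartheta,s)\big|_{\vartheta_i=\ell^i\cdot\vec\sigma/s},\qquad U=f\nu+g^{ab}\xi_a\partial_b\Phi,$$
with
$$f=\sum_{n=0}^Ns^n\sum_{i=1}^4f_{i,n}(z)\sin\vartheta_i,\qquad f_{i,0}=b_i,\qquad \xi=\sum_{n=1}^Ns^n\xi_n(z,\vartheta).$$
Each $\xi_n$ is to be a trigonometric polynomial in $\vartheta$ with zero average.

Put $D_a=\sum_i\ell^i_a\,\partial/\partial\vartheta_i$. Then $\partial_au=s^m\rho\,\big(D_aU+s\rho^{-1}\partial_a(\rho U)\big)$, where on the right $\partial_a$ acts at fixed $\vartheta$. Eq. (2.2) gives
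$$(Lu)_{ab}=s^m\rho\,\big(D_a\xi_b+D_b\xi_a+s(L'\xi)_{ab}-2sfK_{ab}\big),\qquad Q(u)=s^{2m}\rho^2B.\tag{3.5}$$
Here $(L'\xi)_{ab}=\rho^{-1}\big(\nabla_a(\rho\xi_b)+\nabla_b(\rho\xi_a)\big)$, again at fixed $\vartheta$.

The term $B$ is a smooth function of $z$, $s$, $U$ and the first derivatives of $U$, with bounds depending only on $A$ and $m$ when these arguments are bounded and $s$ is small. Its Taylor coefficients at $s=0$ are polynomials in $U$ and its first derivatives. By Eq. (2.3) the first of them is
$$B_{ab}\big|_{s=0}=-D_af\,D_bf+g^{cd}D_a\xi_c\,D_b\xi_d .\tag{3.6}$$

Let $\langle\cdot\rangle$ be the average over $\vartheta$. We have $P(u)=s^m\rho\,\mathcal O+s^{2m}\rho^2\mathcal A$, where
$$\mathcal O=\mathrm{off}\Big(D_a\xi_b+D_b\xi_a+sL'\xi-2sfK+s^m\rho\,(B-\langle B\rangle)\Big),\qquad \mathcal A=\mathrm{off}\langle B\rangle+s\tilde E .$$
The quantity $\mathcal O$ has zero average. At $s=0$ we have $\mathcal O=0$ and, by i), $\mathcal A=-\frac12\sum_ib_i^2\,\mathrm{off}(\ell^i\otimes\ell^i)=0$.

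For $1\le n\le N$, the vanishing of the coefficients of $s^n$ means
$$\mathrm{off}(D_a\xi_{n,b}+D_b\xi_{n,a})=X_n,\qquad \sum_ib_if_{i,n}\,\mathrm{off}(\ell^i\otimes\ell^i)=Y_n.\tag{3.7}$$
The right-hand sides involve only the unknowns of order less than $n$. In particular $\xi_n$ does not enter the second equation, because (3.6) is quadratic in $\xi$ and $\xi_0=0$.

The term $X_n$ is a trigonometric polynomial with zero average. By ii) and Eq. (2.4), the first equation can be solved for each of its finitely many Fourier modes. The second is solved with a fixed right inverse, which exists by i). All the coefficients obtained are bounded in every $C^j$. Taylor's theorem then gives $|\mathcal O|+|\mathcal A|\le Cs^{N+1}$.

For $n<m$, $X_n$ is a combination of $L'\xi_{n-1}$ and of the products $f_{i,n-1}K\sin\vartheta_i$. By induction $\|\xi_n\|_j\le C_j\beta$ for these $n$. So $\xi$ and its first derivatives in $(z,\vartheta)$ are $O(\beta+s^m)$, and Eq. (3.5) gives (3.4).

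Finally, multiply $u$ by a cut-off with bounded derivatives, equal to 1 within distance $\lambda/2$ of $Z$ and supported within distance $\lambda$. This adds only terms $O(e^{-\lambda/2})$ to the estimates. We have $|\partial^ju|\le C_js^{m+1-j}$, and undoing the rescaling gives (3.3). ∎

### C. The Iteration

Fix $c_0=c_0(A)\le1/4$ such that $\|w\|_1\le2c_0$ implies $g[\Phi+w]\ge\frac12g[\Phi]$.

**Lemma 2.** *For each $m\ge3$ there is $\varepsilon_*(m)>0$, depending also on $A$, with the following property. Let $\varepsilon\le\varepsilon_*(m)$, $\lambda=\varepsilon^{-1/(2m+2)}$ and $\mu\ge1$. Let $w$ be smooth, supported within distance 1 of $Z$, and satisfy*
$$\|w\|_1\le c_0,\qquad \|P(w)\|_0\le\varepsilon,\qquad |\partial^jw|\le\mu^{j-1}\quad(2\le j\le2m+4).\tag{3.8}$$
*Then there is a smooth $w'$, supported within distance $2/\lambda$ of $Z\cup\mathrm{supp}\,w$, such that with $\mu'=\mu\lambda^4$*
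$$\|P(w')\|_0\le\varepsilon^2,\qquad |\partial^jw'|\le\mu'^{\,j-1}\quad(2\le j\le2m+6),\tag{3.9}$$
$$\|w'-w\|_j\le\lambda^{1-m}\mu'^{\,j-1}\quad(1\le j\le m).\tag{3.10}$$

*Proof.* Take a smooth kernel supported in the unit ball, with integral 1 and with vanishing moments of orders $1,\dots,2m+3$. Let $v$ be the convolution of $w$ with this kernel at scale $(\mu\lambda)^{-1}$. By Taylor's theorem and (3.8),
$$|\partial^j(v-w)|\le C\mu^{j-1}\lambda^{j-2m-4}\quad(0\le j\le m).$$
By differentiating the kernel,
$$|\partial^jv|\le C_j(\mu\lambda)^{j-1}\quad\text{for all } j\ge1.$$
For $\lambda$ large it follows that $\|v\|_1\le2c_0$ and $\|P(v)\|_0\le\varepsilon+C\lambda^{-2m-3}\le2\varepsilon$.

Rescale the triple $(G,\Phi+v,Z\cup\mathrm{supp}\,v)$ by $\mu\lambda$. It becomes $(A',1)$-bounded and $P(v)$ becomes an error for it, with $A'$ depending only on $A$ and $m$. Apply Lemma 1 with $N=4m+5$ and scale back. We get $u$ with
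$$\|P(v+u)\|_0\le C\lambda^{-4m-5},\qquad |\partial^ju|\le C_j\lambda^{-m}(\mu\lambda^3)^{j-1}.$$
Put $w'=v+u$. Each of the two operations enlarges the support by at most $(\mu\lambda)^{-1}$. The finitely many constants that enter (3.9) and (3.10) depend only on $A$ and $m$. Each is absorbed by a spare factor $\lambda$ when $\varepsilon_*(m)$ is small. ∎

**Proposition 1.** *There is $\varepsilon_0(A)>0$ such that, for every $(A,\beta)$-bounded triple and every error with $\|E\|_0\le\varepsilon\le\varepsilon_0(A)$, Eq. (3.2) has a smooth solution $w$ supported within distance 1 of $Z$. For all $j$ and all $0<\gamma<1/2$ this solution satisfies*
$$\|w\|_j\le C_{A,j,\gamma}\,\varepsilon^\gamma,\qquad \|g[\Phi+w]-g[\Phi]\|_0\le C_{A,\gamma}\,\varepsilon^\gamma(\varepsilon^\gamma+\beta).\tag{3.11}$$

*Proof.* Decrease the thresholds of Lemma 2 so that $\varepsilon_*(m+1)\le\varepsilon_*(m)^2$. We also require that $\varepsilon\le\varepsilon_*(m)$ make $\lambda$ larger than 100 and larger than the constant in (3.4) for $N=4m+5$.

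Take $\varepsilon_0(A)\le\varepsilon_*(3)$ and define
$$e_n=\varepsilon^{2^n},\qquad m_n=\max\{m:\ e_n\le\varepsilon_*(m)\},\qquad \lambda_n=e_n^{-1/(2m_n+2)},$$
together with $\mu_0=1$ and $\mu_{n+1}=\mu_n\lambda_n^4$. Then $3\le m_n\le m_{n+1}\le m_n+1$ and $m_n\to\infty$. Consequently
$$\lambda_{n+1}\ge\lambda_n^{3/2},\qquad \mu_{n+1}\le\lambda_n^{12},\qquad \sum_n2/\lambda_n<1 .$$

Start from $w_0=0$ and apply Lemma 2 with $(m_n,e_n,\mu_n)$ to get $w_{n+1}$. The hypotheses are reproduced at each step. The supports stay within distance 1 of $Z$. The range of $j$ in (3.9) allows $m$ to grow by one. Moreover (3.10) gives $\|w_{n+1}-w_n\|_1\le e_n^{1/4}$, and the sum of these numbers is below $c_0$ if $\varepsilon_0(A)$ is small.

For $1\le j\le m_n$, Eq. (3.10) also gives
$$\|w_{n+1}-w_n\|_j\le e_n^{(m_n-12j)/(2m_n+2)}.\tag{3.12}$$
The exponent tends to $1/2$. So $w_n$ converges in every $C^j$ to a solution $w$.

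Given $j$ and $\gamma$, choose $\bar\varepsilon$ so that $e_n\le\bar\varepsilon$ makes the exponent in (3.12) at least $\gamma$. If $\varepsilon\le\bar\varepsilon$, summing gives the first estimate in (3.11). For the second, note that $v=0$ in the first step, so that (3.4) applies there with the given $A$ and $\beta$. That step changes the 3-metric by at most $\varepsilon^\gamma(\varepsilon^\gamma+\beta)$. The later steps change it by at most $C\sum_{n\ge1}e_n^\gamma\le C\varepsilon^{2\gamma}$.

If $\varepsilon>\bar\varepsilon$, it is enough to bound both left-hand sides of (3.11) by a constant. Let $n$ be the first index with $e_n\le\bar\varepsilon$. Then $\mu_n\le\bar\varepsilon^{-12}$, so (3.8) bounds $\|w_n\|_j$, and (3.12) bounds $\|w-w_n\|_j$. ∎

## IV. The Global 3-Orthogonal Gauges

### A. The Corrugation of the 3-Spaces

The next step subtracts a term of rank one from the 3-metric. The term need not be small, and the subtraction is exact off the diagonal.

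**Proposition 2.** *Let $(G,\Phi,Z)$ be $(A,\beta)$-bounded and let $\ell\neq0$ be a constant covector. Let $\alpha$ be smooth and supported in $Z$, with $\|\alpha\|_j\le A_j\beta$ and $\alpha^2|\ell|_g^2\le1-1/A_0$. Let $\lambda$ be large enough, depending on $A$ and $\ell$, and put $\varepsilon=\beta^2/\lambda$. Then there is a smooth $\Phi'$, equal to $\Phi$ at distance greater than $1/\lambda$ from $Z$, such that*
$$g[\Phi']=g[\Phi]-\alpha^2\,\ell\otimes\ell+D,\qquad D\ \text{diagonal},\qquad \|D\|_0\le C\varepsilon^\gamma(\varepsilon^\gamma+\beta),\tag{4.1}$$
$$\|\Phi'-\Phi\|_j\le C_j(\beta+\varepsilon^\gamma)\lambda^{j-1},\qquad \|\partial_\tau(\Phi'-\Phi)\|_0\le C(\lambda^{-1}+\varepsilon^\gamma).\tag{4.2}$$
*This holds for all $0<\gamma<1/2$, with constants depending only on $A,\ell,\gamma,j$.*

*Proof.* We first use the corrugation of Ref. [9]. The vector $T=|\ell|_g^{-1}g^{ab}\ell_a\partial_b\Phi$ is a unit tangent, and $G(T,\partial_a\Phi)=\ell_a/|\ell|_g$.

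Let $I_0(b)=1+b^2/4+\dots$ be the average of $\cosh(b\cos\vartheta)$ over $\vartheta$. The map $b\mapsto\mathrm{sign}(b)\sqrt{1-I_0(b)^{-2}}$ is an odd diffeomorphism of $\mathbb R$ onto $(-1,1)$. Let $b(z)$ be the preimage of $\alpha|\ell|_g$, and set
$$X=\frac{\cosh(b\cos\vartheta)}{I_0(b)},\qquad Y=\frac{\sinh(b\cos\vartheta)}{I_0(b)},\qquad W=\frac1{|\ell|_g}\int_0^\vartheta\big((X-1)T+Y\nu\big)\,d\vartheta .$$
Then $X^2-Y^2=1-\alpha^2|\ell|_g^2$. The vector $W$ is periodic in $\vartheta$ and is supported in $Z$. In every $C^j$ norm its normal part is $O(\beta)$ and its tangential part is $O(\beta^2)$.

Put $\Phi_\lambda=\Phi+\lambda^{-1}W(z,\lambda\,\ell\cdot\vec\sigma)$. In Eqs. (2.2) and (2.3), the terms with no factor $\lambda^{-1}$ add up to
$$\big(2(X-1)+(X-1)^2-Y^2\big)\,\frac{\ell\otimes\ell}{|\ell|_g^2}=-\alpha^2\,\ell\otimes\ell .$$
The other terms are $O(\beta^2/\lambda)$; for the term $fK$ this uses $K=O(\beta)$. Thus $g[\Phi_\lambda]=g[\Phi]-\alpha^2\ell\otimes\ell+H$, where $H$ is supported in $Z$ and $\|H\|_0\le C\varepsilon$. This 3-metric is uniformly positive for large $\lambda$.

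After rescaling by $\lambda$, the difference $\Phi_\lambda-\Phi$ is $O(\beta)$ in every $C^j$. By Eq. (2.1) the rescaled triple $(G,\Phi_\lambda,Z)$ is therefore $(A',\beta)$-bounded, and $\mathrm{off}\,H$ is an error for it, with $A'$ depending only on $A$ and $\ell$. Apply Proposition 1, scale back, and put $\Phi'=\Phi_\lambda+w$.

Eq. (3.11) gives (4.1) and the first part of (4.2). The second part holds because the phase $\ell\cdot\vec\sigma$ does not depend on $\tau$. ∎

### B. Arbitrary Space-Times

We prove Theorem 1a. Choose a smooth diagonal matrix $d$ on $M^4$ such that
$$0<d_{11}<d_{22}<d_{33},\qquad g[\mathrm{id}]-d>0.\tag{4.3}$$
Locally a small multiple of $\mathrm{diag}(1,2,3)$ works, and the conditions are convex, so a partition of unity gives $d$. Put
$$\omega=\tfrac13\min(d_{11},\ d_{22}-d_{11},\ d_{33}-d_{22}).$$
If $D$ is diagonal with entries bounded by $\omega$, then $d+D$ satisfies (2.5).

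We recall Nash's decomposition. The tensor squares of the six covectors $d\sigma^a$ and $d\sigma^a+d\sigma^b$, $a<b$, form a basis of the symmetric matrices, and their sum is positive definite. After a linear change of basis, any given positive matrix is such a sum, and nearby matrices have positive coefficients in the same basis. A partition of unity made of squares then gives a locally finite sum
$$g[\mathrm{id}]-d=\sum_{i\ge1}\alpha_i^2\,\ell^{(i)}\otimes\ell^{(i)},\tag{4.4}$$
with constant $\ell^{(i)}$ and smooth $\alpha_i$ of compact support.

Starting from $\Phi_0=\mathrm{id}$ we build admissible maps $\Phi_n$ with
$$g[\Phi_n]=d+D_n+\sum_{i>n}\alpha_i^2\,\ell^{(i)}\otimes\ell^{(i)},\qquad D_n\ \text{diagonal},\qquad |D_n|\le(1-2^{-n-1})\,\omega .\tag{4.5}$$
Suppose that $\Phi_{n-1}$ is given. By (4.5) the matrix $g[\Phi_{n-1}]-\alpha_n^2\ell^{(n)}\otimes\ell^{(n)}$ is positive, which means that $\alpha_n^2|\ell^{(n)}|^2_g<1$. After one fixed rescaling, Proposition 2 applies with $Z=\mathrm{supp}\,\alpha_n$, with $\beta=1$ and with some sequence $A$.

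As $\lambda\to\infty$, the quantities $D$, $\Phi'-\Phi$ and $\partial_\tau(\Phi'-\Phi)$ tend uniformly to zero, and their supports shrink to $Z$. For $\lambda$ large, $\Phi_n=\Phi'$ is therefore admissible and satisfies (4.5), with $|\Phi_n-\Phi_{n-1}|\le2^{-n}\epsilon$. We also keep the supports of the modifications locally finite. The sequence is then locally eventually constant, and its limit $\Phi$ is smooth, admissible and satisfies (2.5).

It remains to show that $\Phi$ is a diffeomorphism. By decreasing $\epsilon$ we may assume that $\epsilon\le1$ and that
$$|\Phi(z)-z|\le\min\Big(\tfrac12\,\mathrm{dist}(z,\partial M^4),\ 1+\tfrac12|z|\Big).\tag{4.6}$$
The linear homotopy from the identity to $\Phi$ then stays in $M^4$ and is proper. So $\Phi$ has degree 1. Its Jacobian never vanishes and $M^4$ is connected, so every point has exactly one preimage. ∎

### C. Asymptotically Minkowskian Space-Times

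We prove Theorem 1b. We first treat a cone at infinity, with controlled frequencies, and then finish as in Subsection B.

*1. The target 3-metric.* Fix $\bar p$ with $p<\bar p<q/2$. For $R_1$ large we can choose $d$ as in (4.3) with
$$d=\psi\,\delta-r^{-2\bar p}\,\mathrm{diag}(3,2,1)\quad\text{in }\Omega_1=\Omega(R_1,c/2).\tag{4.7}$$
There $\omega=r^{-2\bar p}/3$ and $r^{2\bar p}(g[\mathrm{id}]-d)=\mathrm{diag}(3,2,1)+O_\infty(r^{2\bar p-q})$. So six fixed covectors suffice in $\Omega_1$:
$$g[\mathrm{id}]-d=\sum_{l=1}^6\hat\alpha_l^2\,\hat\ell^{\,l}\otimes\hat\ell^{\,l},\qquad \hat\alpha_l=O_\infty(r^{-\bar p}).$$

For $n\ge n_0$ define the cells $Z_n=\{2^{n-1}\le r\le2^{n+1},\ |\tau|\le cr/4\}$. Choose smooth functions with $\chi_*^2+\sum_{n\ge n_0}\chi_n^2=1$ on $M^4$, such that $\chi_*=0$ in $\Omega(2^{n_0+1},c/8)$, $\mathrm{supp}\,\chi_n\subset Z_n$ and $|\partial^j\chi_n|\le C_j2^{-nj}$. All constants in steps 1 and 2 are independent of $n$ and $n_0$, and $n_0$ is chosen last.

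*2. The cone.* We remove the terms $(\chi_n\hat\alpha_l)^2\hat\ell^{\,l}\otimes\hat\ell^{\,l}$ in 18 rounds, one for each value of $l$ and each residue of $n$ modulo 3. Choose $\kappa>0$ and $\gamma<1/2$ with
$$\bar p\,\big(1-20\kappa(k+2)\big)>p,\qquad (2+\kappa)\gamma>1.\tag{4.8}$$
To the cell $Z_n$ we associate
$$\beta=2^{-n\bar p},\qquad \lambda=\beta^{-\kappa},\qquad \mu_i=2^{-n}\lambda^{i+1}.$$
These numbers change by bounded factors between neighbouring cells.

Let $\hat\Phi_i$ be the map obtained after $i$ rounds, with $\hat\Phi_0=\mathrm{id}$. We claim that it equals the identity outside $\Omega_1$ and that, for $2^{n-2}\le r\le2^{n+2}$,
$$|\hat\Phi_i-\mathrm{id}|\le C\beta\,2^n,\qquad |\partial^j(\hat\Phi_i-\mathrm{id})|\le C_j\,\beta\,\mu_i^{j-1}\quad(j\ge1).\tag{4.9}$$

Assume this for some $i$. By Eq. (2.1), $K[\Phi]=G(\nu,\partial^2\Phi)+\mathcal K(\Phi,\partial\Phi)$ with $\mathcal K$ smooth. The function $\mathcal K$, and each of its derivatives in the second argument, is $O_\infty(r^{-2})$ in the first argument. At the identity its value is $K[\mathrm{id}]=O_\infty(r^{-1-q})$. Therefore (4.9) implies
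$$|\partial^jK[\hat\Phi_i]|\le C_j\,\beta\,\mu_i^{j+1}\quad\text{in }\Omega_1.\tag{4.10}$$

After rescaling by $\mu_i$, the triple $(G,\hat\Phi_i,Z_n)$ and the amplitude $\chi_n\hat\alpha_l$ satisfy the hypotheses of Proposition 2, with a sequence $A$ independent of $n$. The required neighbourhoods are available because $1/\mu_i=o(2^n)$. Here $\varepsilon=\beta^{2+\kappa}$, so that $\varepsilon^\gamma=o(\beta)$ by (4.8).

Apply Proposition 2 to all the cells of the round. For $n_0$ large the modifications have disjoint supports inside $\Omega_1$. Eq. (4.2) gives (4.9) with $\mu_{i+1}=\lambda\mu_i$, and Eq. (4.1) gives a diagonal error $o(\beta^2)$. This proves the claim.

For $n_0$ large, $\hat\Phi_{18}$ is admissible and satisfies (4.6) with strict inequality. Moreover
$$g[\hat\Phi_{18}]=d+D_0+\chi_*^2\,(g[\mathrm{id}]-d),\qquad D_0\ \text{diagonal},\qquad |D_0|\le\omega/2 .$$

Since $\mu_{18}=2^{-n}\beta^{-19\kappa}$, Eqs. (4.8)–(4.10) give the first and third estimates in (2.7). The difference $g[\hat\Phi_{18}]-g[\mathrm{id}]$ is $O(\beta^2)$, and all its derivatives are bounded after rescaling by $\mu_{18}$. By interpolation its derivatives of order $j$ are $O(\beta^{2-\kappa}\mu_{18}^j)$. This gives the second estimate in (2.7).

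*3. The rest of space-time.* Multiply (4.4) by $\chi_*^2$ and run the induction of Subsection B from $\Phi_0=\hat\Phi_{18}$. Take the modifications so small that their sum is at most 1, that (4.6) is kept, and that they vanish in $\Omega(2^{n_0+2},c/16)$. The result is a regular 3-orthogonal gauge satisfying (2.7) in that cone.

*4. The Cauchy property.* Let $M^4=\mathbb R^4$ and let the surfaces $t=const.$ be Cauchy surfaces. Along an inextendible causal curve, $t$ takes all real values and $\tau$ is strictly monotone. We must show that $\tau$ is unbounded at both ends.

In case a) this follows from $|t-\tau|\le1$. In case b), $|t-\tau|\le1$ outside $\Omega_1$, while $\Phi(z)-z=o(r)$ in $\Omega_1$. If $\tau$ were bounded along one end, that end would go to $r=\infty$ with $t=o(r)$. This is impossible for a causal curve, because $G\to\eta$ there. ∎

## V. The Obstruction at Spatial Infinity

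### A. The York Time and the Twist

We prove Theorem 2a. The hypotheses are invariant under rotations, so we may take $e_a$ along the coordinate axes. Write $\Psi=(0,\vec\sigma)+w$. Then $\partial w\to0$ and $w=o(r)$, so the end of the 3-space lies in the cone of Eq. (2.6). Also $g'\to\delta$, and (2.9) gives $g'-\delta=o(r^{-q/2})$.

*1. The York time controls the embedding.* The trace of the Gauss formula is
$$g'^{ab}\partial_a\partial_bw=g'^{ab}\,\Gamma'^{\,c}_{ab}\,\partial_c\Psi-F\nu-g'^{ab}\,\Gamma(\partial_a\Psi,\partial_b\Psi)=o(r^{-1-q/2}),\tag{5.1}$$
where $\Gamma'$ are the Christoffel symbols of $g'$. We have used $\Gamma=O(r^{-2})$ and $q<2$.

The interior $W^{2,4}$ estimate for elliptic equations, applied on rescaled shells, shows that the $L^4$ mean of $\partial^2w$ on $\{\varrho<r<2\varrho\}$ is $o(\varrho^{-1})$. By (5.1) and the decay of $g'-\delta$, the $L^4$ mean of the flat Laplacian $\Delta w$ on this shell is $o(\varrho^{-1-q/2})$.

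Extend $w$ smoothly to $\mathbb R^3$ from a neighbourhood of infinity. Convolve $\Delta w$ with the gradient of the Newton kernel, and evaluate at a point of radius $r$. The contributions of the dyadic shells are:

- $r^{-2}\,o(\varrho^{2-q/2})$ for $\varrho<r/4$;
- $o(\varrho^{-q/2})$ for $\varrho>2r$;
- $o(r^{-q/2})$ for the remaining shells, by Hölder's inequality.

Their sum is $o(r^{-q/2})$. The convolution differs from $\partial w$ by a harmonic function tending to zero, so it equals $\partial w$. Thus
$$\partial w=o(r^{-q/2}).\tag{5.2}$$

*2. The quadratic terms are negligible.* For $a\ne b$, Eq. (2.6) gives $G_{ab}(\Psi)=h_{ab}+o(r^{-q})$. By (5.2), the terms $|\partial w|^2$ and $r^{-1}|\partial w|$ are $o(r^{-q})$. Hence
$$g'_{ab}=h_{ab}+\partial_aw^b+\partial_bw^a+o(r^{-q})\qquad(a\ne b).\tag{5.3}$$

*3. The twist must vanish.* Suppose that $g'$ is diagonal. Take $\zeta\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and put $\zeta_\varrho=\zeta(\sigma^1/\varrho,\sigma^2/\varrho)$. Integrate the identity
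$$g'_{23}\,\partial_1\zeta_\varrho-g'_{13}\,\partial_2\zeta_\varrho=0$$
over the slab $|\sigma^3|<s$ and insert (5.3). The terms containing $w^3$ cancel after an integration by parts. Those containing $w^1$ and $w^2$ give
$$-\Big[\int\zeta_\varrho\,(\partial_1w^2-\partial_2w^1)\,d\sigma^1d\sigma^2\Big]_{\sigma^3=-s}^{\sigma^3=s},$$
which tends to zero as $s\to\infty$. The other integrals converge absolutely, because $q>1$. Since $e_3\cdot\mathrm{curl}(he_3)=\partial_1h_{23}-\partial_2h_{13}$, homogeneity gives
$$\varrho^{2-q}\int\zeta(y)\,T_h(e_3,y)\,d^2y=o(\varrho^{2-q}).$$
Letting $\varrho\to\infty$ we find $T_h(e_3,\cdot)=0$, which contradicts the assumption that $h$ is twisted. ∎

### B. The Generic Tails

We prove Theorem 2b. A tail is twisted exactly when $\min_e\max_{y\perp e,\,|y|=1}|T_h(e,y)|>0$. This quantity is continuous in the $C^1$ norm of $h$ on the sphere, so the twisted tails form an open set.

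For a constant symmetric matrix $S$ define a tail by
$$h_S\,v=r^{-q-1}\big(\vec x\times Sv-S(\vec x\times v)\big).$$
Appendix B shows that for $|y|=1$
$$T_{h_S}(e,y)=I\,\big[\mathrm{tr}\,S+(q-3)\,S(e,e)-q\,S(e\times y,e\times y)\big],\qquad I>0.\tag{5.4}$$

For fixed $e$, the right-hand side runs over all quadratic forms in $y\in e^\perp$, restricted to the unit circle. Indeed $S=e\otimes e$ gives the constant $I(q-2)\neq0$, and the trace-free matrices on $e^\perp$ give all the trace-free forms.

Let $h$ be any tail. Locally in $e$, choose three pairwise non-parallel unit vectors $y_l(e)\perp e$ depending smoothly on $e$. The map
$$(e,S)\mapsto\big(T_{h+h_S}(e,y_l(e))\big)_{l=1,2,3}$$
is a submersion, so its zero set is a manifold of dimension $2+6-3=5$. The projection of this manifold to the six-dimensional space of the matrices $S$ has measure zero. Hence $h+h_S$ is twisted for almost every $S$, which proves density. ∎

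Eq. (5.4) also shows that $S=e_3\otimes e_3$ gives an explicit twisted tail,
$$h=2\,r^{-q-1}\,(x^2dx^1-x^1dx^2)\,dx^3 .$$
Its twist depends on the direction of $y$ if $e\ne\pm e_3$, and equals $I(q-2)$ on the unit circle if $e=\pm e_3$.

Theorem 2c is proved in Appendix A.

## VI. Conclusions

The results have the following consequences for the Hamilton equations in the 3-orthogonal gauges.

a) Every smooth globally hyperbolic solution of Einstein's equations with Cauchy surface $\mathbb R^3$, with an electro-magnetic field and any other matter, has a global gauge with $\theta^i=0$ and $Q_1<Q_2<Q_3$. Its gravitational equations then take the 3-orthogonal form of Section VI of Ref. [1], with $F$ equal to the York time of the new 3-spaces, and no denominator vanishes. Conditions i) and ii) of the Introduction therefore exclude no smooth solution.

b) Under (2.6) with $\psi=1+M/r$ and $q>1$, we can take $p>1/2$. The new 3-spaces are then asymptotically flat in the usual sense, with the same mass term. If $q>3$ we can take $p=3/2$, and the extrinsic curvature is $O(r^{-5/2})$ as in Ref. [1].

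c) In general that fall-off cannot be kept. For $3/2\le q<2$, the vacuum space-times of Theorem 2c with twisted tails have Cauchy data with the rates of Ref. [1]. Yet none of their asymptotic rest-frame 3-spaces has both those rates and a diagonal 3-metric. In particular the choice $F=0$ is excluded. For $q=3/2$ the critical decay of the York time is $r^{-7/4}$.

We have not decided the borderline case $p=q/2$, and sharpness is proved only for $1<q<2$. The lapse and shift functions of Theorem 1b tend to their Minkowski values, but we do not claim the faster decay of the lapse assumed in Ref. [1], nor the convergence of the ADM Lorentz charges. Finally, the results concern smooth 4-metrics. For point particles they apply on the complement of the world-lines, provided the given splitting is admissible there, and they do not address the Grassmann regularization.

## Appendix A: The Vacuum Space-Times with a Given Tail

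*1. The Cauchy data.* Let $\chi$ be a smooth radial function, equal to 0 for $r\le1/2$ and to 1 for $r\ge3/4$. Put $\hat g=\delta+\varepsilon\chi h$. Its scalar curvature $\hat R$ is $\varepsilon\,O_\infty(r^{-2-q})$.

For $0<s<1$ the flat Laplacian is an isomorphism between the weighted spaces with decay $r^{-s}$ and $r^{-s-2}$ [14]. For small $\varepsilon$ the Lichnerowicz equation $8\hat\Delta\phi=\hat R\phi$ therefore has a positive solution $\phi=1+\varepsilon\,O_\infty(r^{-s})$.

It follows that $\Delta\phi=\varepsilon\,O_\infty(r^{-2-q})$. Since $1<q<2$, the expansion of the Newton potential gives
$$\phi=1+\frac{M}{4r}+\varepsilon\,O_\infty(r^{-q}),\qquad M=O(\varepsilon).$$
The data $g=\phi^4\hat g$, $K=0$ solve the vacuum constraints. They satisfy $g=(1+M/r)\delta+\varepsilon\,O_\infty(r^{-q})$ and have tail $\varepsilon h$.

*2. The evolution.* We use Theorem 1.1 of Lindblad and Rodnianski [15], in the case $K=0$. Write $g=(1+\chi M/r)\delta+h^1$. Suppose that, for some fixed $s>0$, both $M$ and
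$$\sum_{j\le6}\big\|(1+r)^{1/2+s+j}\,\partial^{j+1}h^1\big\|_{L^2}$$
are small enough. Then the development is causally geodesically complete, and it has global wave coordinates in which $G-\eta$ is uniformly small.

Our data satisfy this condition for $s<q-1$ and small $\varepsilon$, in both time directions. The identity is then admissible.

The initial values used in Ref. [15] are $G_{00}=-\mathcal N^2$, with $\mathcal N^2=1-\chi M/r$, together with $G_{0a}=0$, $\partial_tG_{00}=\partial_tG_{ab}=0$ and
$$\partial_tG_{0c}=\mathcal N^2g^{ab}\big(\partial_bg_{ac}-\tfrac12\partial_cg_{ab}\big)-\mathcal N\partial_c\mathcal N .$$
For large $r$ the terms linear in $M$ add up to $(1-\frac32+\frac12)\,\partial_c(M/r)=0$. So the tensor
$$H_{\mu\nu}=G_{\mu\nu}-\eta_{\mu\nu}-\frac Mr\,\delta_{\mu\nu}$$
has Cauchy data $H=O_\infty(r^{-q})$ and $\partial_tH=O_\infty(r^{-1-q})$.

*3. The estimates in a cone.* Take a point of large radius $\varrho$ in $\{t=0\}$, and rescale the ball of radius $\varrho/2$ around it to unit size. The reduced Einstein equations
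$$G^{\alpha\beta}\partial_\alpha\partial_\beta G_{\mu\nu}=\mathcal Q_{\mu\nu}(G)(\partial G,\partial G)$$
are scale invariant, and the rescaled data of $G-\eta$ are $O(\varrho^{-1})$ in every $C^j$. The local energy estimates for quasilinear wave equations give $G-\eta=O(\varrho^{-1})$ in every $C^j$, on a truncated cone of fixed size.

Since $\Box_\eta(1/r)=0$, we get $\Box_\eta H=O(\varrho^{-2})$ there, with data $O(\varrho^{-q})$. The linear energy estimates give $H=O(\varrho^{-q})$ in every $C^j$. Scaling back, $H=O_\infty(r^{-q})$ in a cone $\Omega(R,c)$. This implies all three conditions (2.6) with $\psi=1+M/r$, and proves Theorem 2c. ∎

## Appendix B: Calculations

We derive Eq. (5.4). By linearity it is enough to take $S=n\otimes n$ with $|n|=1$. Put $n_e=n\cdot e$. Then
$$h_Se=r^{-q-1}V,\qquad V=n_e\,\vec x\times n+\big(e\cdot(\vec x\times n)\big)\,n .$$
At $\vec x=y+se$, with $|y|=1$ and $y\perp e$, we have
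$$e\cdot\mathrm{curl}\,V=1-3n_e^2,\qquad e\cdot(\vec x\times V)=s\,n_e\,(y\cdot n)-n_e^2+\big(n\cdot(e\times y)\big)^2 .$$
Moreover
$$\mathrm{curl}(r^{-q-1}V)=r^{-q-1}\,\mathrm{curl}\,V-(q+1)\,r^{-q-3}\,\vec x\times V.$$

Let $J_m=\int_{-\infty}^\infty(1+s^2)^{-m/2}ds$. An integration by parts gives $(q+1)J_{q+3}=qJ_{q+1}$. The term odd in $s$ does not contribute to (2.8), so
$$T_{h_S}(e,y)=J_{q+1}\Big[1+(q-3)\,n_e^2-q\,\big(n\cdot(e\times y)\big)^2\Big].$$
This is Eq. (5.4) with $I=J_{q+1}$.
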